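\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{claim}[defn]{Claim}
\newcommand{\Z}{\mathbb{Z}}

\title{Optimal Separating Path Systems for the Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of paths in a graph is a \textbf{separating path system} if no two edges belong to exactly the same paths of the family. Let $f(K_n)$ be the least size of such a system for the complete graph. The best previous bounds were $n-1\le f(K_n)\le n+1$.

We prove that $f(K_n)=n-1$ for every $n\ge3$. We also settle the strong version of the problem, where the minimum is $n$ for every $n\ge3$ except $n=4$.

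Both results follow from the existence of an orthogonal double cover of $K_n$ by Hamiltonian paths for every $n\neq4$, which is the path case of a conjecture of Gronau, Mullin, and Rosa. The proof is constructive, and proceeds by induction along the prime factorisation of $2n+1$.
\end{abstract}

\section{Introduction}

Separation problems go back to R\'enyi \cite{Renyi}, who asked how few subsets are needed to tell apart the elements of a finite set. We are concerned with the version in which the elements are the edges of a graph and the subsets must be paths. It was first studied by Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter, and Narayanan \cite{FKKLN} and by Balogh, Csaba, Martin, and Pluh\'ar \cite{BCMP}.

\begin{defn}
Let $\mathcal S$ be a family of paths in a graph $G$. The \textbf{code} of an edge is the set of members of $\mathcal S$ that contain it. We call $\mathcal S$ a \textbf{separating path system} if distinct edges have distinct codes. We call it \textbf{strongly separating} if the code of an edge is never contained in the code of another edge.
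\end{defn}

Write $f(G)$ for the least size of a separating path system of $G$, and $f'(G)$ for the least size of a strongly separating one. Counting gives $f(K_n)\ge n-1$ \cite{FKKLN} and $f'(K_n)\ge n$ \cite{FMS} for $n\ge3$.

There has been a series of upper bounds. The bound $f'(K_n)\le 2n+4$ for $n\ge10$ appears in \cite{BCMP}. Wickes \cite{Wickes} used the rotations of a single path to show that $f(K_n)\le(\frac{21}{16}+o(1))n$, and that $f(K_n)\le n$ when $n$ or $n-1$ is prime. Fernandes, Mota, and Sanhueza-Matamala \cite{FMS} proved that $f'(K_n)=(1+o(1))n$. The strongest bounds to date are due to Kontogeorgiou and Stein \cite{KS}:
\[
f(K_n)\le n+1\qquad\text{and}\qquad f'(K_n)\le n+9 .
\]
We determine both quantities exactly.

\begin{thm}\label{thm:main}
For every $n\ge3$ we have $f(K_n)=n-1$. Moreover, $f'(K_n)=n$ for every $n\ge 3$ with $n\ne4$, and $f'(K_4)=5$.
\end{thm}

The optimal systems come from a classical type of design.

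\begin{defn}
A \textbf{Hamiltonian orthogonal double cover} (Hamiltonian ODC) of $K_n$ is an indexed family of $n$ Hamiltonian paths of $K_n$ such that every edge lies in exactly two of the paths, and every two of the paths share exactly one edge.
\end{defn}

Gronau, Mullin, and Rosa \cite{GMR} conjectured that $K_n$ has an orthogonal double cover by copies of any given $n$-vertex tree, other than the path with three edges. It is pointed out in \cite{FMS} that the path case of this conjecture would give $f'(K_n)=n$ for $n\neq 4$. We prove this case.

\begin{thm}\label{thm:odc}
The complete graph $K_n$ has a Hamiltonian ODC if and only if $n\ne4$.
\end{thm}

Hamiltonian ODCs were previously known for special families of $n$. These include the products obtained by Horton and Nonay \cite{HN}, certain prime powers treated by Anderson and Leonard \cite{AL}, and the odd squares and their doubles treated by Leck \cite{Leck}. We refer to \cite{survey} for a survey.

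Our starting point is a simple algebraic cover that exists when $2n+1$ is prime. We then show how to pass from a cover of $K_m$ to a cover of $K_n$ whenever $2n+1=p(2m+1)$ with $p$ prime and $m\ge2$. Each vertex of $K_m$ is replaced by $p$ vertices, and $\frac{p-1}{2}$ further vertices are added, in the manner of the singular direct product of design theory. This gives a double cover with the right intersections, but some of its members contain cycles. The main new step is an exchange of edges which turns these members into Hamiltonian paths and preserves the intersection property. It is carried out in Section \ref{sec:proof}.

For an arbitrary graph $G$ on $n$ vertices, Bonamy, Botler, Dross, Naia, and Skokan \cite{BBDNS} proved that $f'(G)\le19n$. The constant has since been lowered to $10$ by Liu, Xu, and Yang \cite{LXY} and to $7.75$ by Cranston, Noyman, and Yu \cite{CNY}. The exceptional behaviour of $K_4$ is used in \cite{LXY} to show that this constant cannot be less than $5/4$.

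\section{Lower Bound}

The results of this section are known (see \cite{FKKLN,FMS,LXY}). We include the short proofs so that the paper is self-contained.

\begin{lem}\label{lem:four}
There is no Hamiltonian ODC of $K_4$.
\end{lem}
\begin{proof}
The first and last edges of a Hamiltonian path of $K_4$ form a perfect matching. There are only three perfect matchings, so among any four Hamiltonian paths some two share at least two edges.
\end{proof}

\begin{lem}\label{lem:lower}
For $n\ge3$ we have $f(K_n)\ge n-1$ and $f'(K_n)\ge n$. Furthermore, $f'(K_4)\ge5$.
\end{lem}
\begin{proof}
Take a separating path system with $r$ paths. At most one edge has an empty code, and at most $r$ edges have a code of size one. The sum of the sizes of the codes is the sum of the lengths of the paths, so
\[
2\binom n2-2-r\le r(n-1).
\]
Hence $r\ge n-1-\frac2n$, and so $r\ge n-1$.

Now take a strongly separating system with $r$ paths, of which $t$ consist of a single edge. No code is empty, and an edge with a code of size one must be the only edge of its path. Therefore
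\[
2\binom n2-t\le t+(r-t)(n-1),
\]
that is, $r(n-1)\ge n(n-1)+t(n-3)$. This gives $r\ge n$. If $r=n=4$, then $t=0$ and equality holds throughout. All four paths are then Hamiltonian, and the six codes are the six pairs of paths. This contradicts Lemma \ref{lem:four}.
\end{proof}

\section{Upper Bounds}

\subsection{Codes and Initial Covers}

It is convenient to build a cover by prescribing its codes. Fix a set of $n$ \textbf{labels}. A \textbf{coding} of $K_n$ is a bijection from $E(K_n)$ to the set of unordered pairs of distinct labels. The \textbf{page} of a label is the spanning subgraph formed by the edges whose code contains that label, and we use the same symbol for a label and its page. In any coding, every edge lies in two pages and every two pages share one edge. A Hamiltonian ODC is therefore the same thing as a coding in which every page is a Hamiltonian path.

\begin{lem}\label{lem:sep}
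If $n\ge3$ and $K_n$ has a Hamiltonian ODC, then $f'(K_n)\le n$ and $f(K_n)\le n-1$.
\end{lem}
\begin{proof}
The codes are distinct sets of size two, so the $n$ paths are strongly separating. Now discard one path. The codes that contained it become distinct singletons, and the other codes do not change. So the remaining $n-1$ paths are separating.
\end{proof}

Our first family of covers uses the non-zero residues modulo a prime, taken up to sign. We recall this construction, for odd $k$ and phrased in terms of discrete logarithms, from a note of Ollis \cite{Ollis}, and we do not claim it as new. The proof below works for either parity.

\begin{lem}\label{lem:prime}
Let $p=2k+1$ be a prime. Take $k$ vertices $u_w=u_{-w}$ and $k$ labels $H_c=H_{-c}$, where $w,c\in\Z_p\setminus\{0\}$. Give the edge $u_wu_{w'}$ the code
\[
\{H_{(w+w')/2},\,H_{(w-w')/2}\}.
\]
This is a coding of $K_k$ in which the page $H_c$ is the Hamiltonian path $(u_{2c},u_{4c},\dots,u_{2kc})$.
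\end{lem}
\begin{proof}
Since $w,w'\neq0$ and $w\ne\pm w'$, the code consists of two distinct labels. It is unaffected by interchanging $w$ and $w'$ or by changing their signs. The inverse map sends $\{H_c,H_d\}$ to $u_{c+d}u_{c-d}$, so we have a coding.

Fix $c$, and list the vertices as $u_{2ic}$ with $1\le i\le k$. For $i\ne j$, the edge $u_{2ic}u_{2jc}$ lies in $H_c$ exactly when $i-j$ or $i+j$ is $\pm1$ modulo $p$. As $3\le i+j\le p-2$, this happens exactly when $|i-j|=1$.
\end{proof}

The induction also needs the order $13$, which is among the orders covered by \cite{HN}. We give an explicit example, obtained by modifying the generator path for $K_{13}$ in \cite{Wickes}.

\begin{lem}\label{lem:thirteen}
There is a Hamiltonian ODC of $K_{13}$.
\end{lem}
\begin{proof}
On the vertex set $\Z_{13}$, consider the Hamiltonian path
\[
P=(3,4,0,11,6,10,7,2,9,8,5,12,1).
\]
For each $x\in\{1,\dots,6\}$ it has exactly two edges of the form $\{v,v+x\}$, as follows.
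\[
\begin{array}{l|cccccc}
x&1&2&3&4&5&6\\\hline
\text{values of }v&3,8&11,12&5,7&0,6&2,6&9,12\\
\text{their difference}&\pm5&\pm1&\pm2&\pm6&\pm4&\pm3
\end{array}
\]
Thus every edge of $K_{13}$ lies in two of the $13$ rotations of $P$. Every non-zero residue occurs once in the last row, so every two rotations share exactly one edge.
\end{proof}

\subsection{Main Construction}

The following result supplies the inductive step.

\begin{thm}\label{thm:step}
Let $m\ge2$, and let $p=2k+1$ be a prime. If $K_m$ has a Hamiltonian ODC, then so does $K_{mp+k}$.
\end{thm}

We postpone its proof to Section \ref{sec:proof}, and first deduce the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:odc}]
By Lemma \ref{lem:four}, it remains to construct a cover for each $n\ge1$ with $n\ne4$. We use induction on $n$. If $2n+1$ is prime we apply Lemma \ref{lem:prime}, and if $2n+1=27$ we apply Lemma \ref{lem:thirteen}.

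Otherwise $2n+1$ is composite and is neither $9$ nor $27$. Let $p=2k+1$ be its least prime factor, and write $2n+1=p(2m+1)$, so that $n=mp+k$ and $1\le m<n$. If $2m+1$ were $3$ or $9$, then $p$ would be $3$, and $2n+1$ would be $9$ or $27$. Hence $m\ge2$ and $m\ne4$. By induction $K_m$ has a Hamiltonian ODC, and Theorem \ref{thm:step} gives one for $K_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bounds are Lemma \ref{lem:lower}. For $n\ne4$, the upper bounds follow from Theorem \ref{thm:odc} and Lemma \ref{lem:sep}. For $K_4$, the three paths
\[
(1,2,3,4),\quad(2,1,3),\quad(3,4,2)
\]
are separating, and the five paths
\[
(1,2,3,4),\quad(2,4,1,3),\quad(1,2,4),\quad(2,3,1),\quad(3,4,1)
\]
are strongly separating.
\end{proof}

\subsection{Proof of Theorem \ref{thm:step}}\label{sec:proof}

We will define a coding of $K_{mp+k}$ which depends on several permutations. We then choose the permutations so that all but $2k$ of the pages are Hamiltonian paths. Finally, we group those $2k$ pages into pairs and exchange edges within each pair.

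Two standard facts are needed. The first describes the familiar zigzag path.

\begin{lem}\label{lem:reflect}
Let $p=2k+1$ be prime, and let $\mu,\nu\in\Z_p$ be distinct. Join distinct $x,x'\in\Z_p$ whenever $x+x'\in\{2\mu,2\nu\}$. The resulting graph is a Hamiltonian path with ends $\mu$ and $\nu$.
\end{lem}
\begin{proof}
After an affine change of coordinates we may assume that $\mu=0$ and $2\nu=1$, so that $\nu=-k$. The graph is then the path $(0,1,-1,2,-2,\dots,k,-k)$.
\end{proof}

\begin{lem}\label{lem:avoid}
Let $X\subseteq\Z_p$, and let $g\colon X\to\Z_p$ be non-constant. Then there is a permutation $\pi$ of $X$ with $\pi(y)\ne g(y)$ for all $y\in X$.
\end{lem}
\begin{proof}
Each set $X\setminus\{g(y)\}$ has at least $|X|-1$ elements. Since $g$ is non-constant, the union of all these sets is $X$. By Hall's theorem they have a system of distinct representatives.
\end{proof}

\medskip\noindent\textbf{Step 1: Defining the coding}\medskip

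Take a Hamiltonian ODC of $K_m$. The degrees of a vertex in the $m$ paths sum to $2(m-1)$, so every vertex is an end of exactly two paths. The multigraph with one edge for each path, joining its two ends, is therefore a disjoint union of cycles. Orienting these cycles, we direct the paths so that every vertex is the first vertex of one path and the last vertex of one path.

Name the vertices $1,\dots,m$ in their order along one of the directed paths. Let $Q_a$ be the path whose last vertex is $a$, and let $\sigma(a)$ be its first vertex. Thus $\sigma$ is a permutation of $[m]=\{1,\dots,m\}$, and
\[
Q_m=(1,2,\dots,m),\qquad\sigma(m)=1 .
\]

The vertex set of $K_{mp+k}$ will consist of $m$ \textbf{layers} $V_i=\{(i,x):x\in\Z_p\}$, for $i\in[m]$, together with the set $U$ of the $k$ vertices $u_w$ from Lemma \ref{lem:prime}. The labels will be $P_{a,y}$, for $a\in[m]$ and $y\in\Z_p$, together with the $k$ labels $H_c$ from Lemma \ref{lem:prime}. Arithmetic in second coordinates, and in the subscripts $y$, $c$ and $w$, is modulo $p$.

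Put $C=\{1,\dots,k\}\subseteq\Z_p$ and $D=\Z_p\setminus C$, and note that $0,-1\in D$. Define a non-zero $s\in\Z_p$ by
\[
s=\begin{cases}
-1&\text{if }p=3,\\
1&\text{if $p\ge5$ and $m$ is even},\\
-2&\text{if $p\ge5$ and $m$ is odd}.
\end{cases}
\]
Let $\rho$, $\beta_1,\dots,\beta_m$ and $\kappa_1,\dots,\kappa_m$ be permutations of $\Z_p$ such that
\begin{equation}\label{eq:perms}
\rho(c)=\beta_a(c)=c\quad(c\in C,\ a\in[m]),\qquad
\beta_m(y)=y,\quad\kappa_m(y)=4y\quad(y\in\Z_p).
\end{equation}
Their remaining values will be fixed in Step 2. We assign codes by the following rules.

\begin{enumerate}[label=\textbf{(R\arabic*)},ref=(R\arabic*),leftmargin=1.5cm]
\item\label{R1} Let $i<j$ with $(i,j)\ne(m-1,m)$, and let $Q_a$ and $Q_b$, with $a>b$, be the paths containing $ij$. The edge $(i,x)(j,x')$ has code
\[
\{P_{a,(x'+x)/2},\ P_{b,(x'-x)/2}\}.
\]
\item\label{R2} Let $Q_b$ be the path other than $Q_m$ which contains the edge joining $m-1$ and $m$. The edge $(m-1,x)(m,x')$ has code
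\[
\{P_{m,y},\ P_{b,-sx-x'}\},\qquad\text{where }\rho(y)=sx-x'.
\]
\item\label{R3} For $a\in[m]$, $y\in\Z_p$ and $c\in C$, the edge $(a,\beta_a(y)-c)(a,\beta_a(y)+c)$ has code $\{P_{a,y},H_c\}$.
\item\label{R4} For $a\in[m]$, the edge joining $(\sigma(a),x)$ to $u_w$ has code $\{P_{a,y},P_{a,y'}\}$, where $\kappa_a(y)=x+w$ and $\kappa_a(y')=x-w$.
\item\label{R5} The edges inside $U$ have the codes given in Lemma \ref{lem:prime}.
\end{enumerate}

\begin{claim}
These rules define a coding of $K_{mp+k}$.
\end{claim}
\begin{proof}
The linear maps in \ref{R1} and \ref{R2} are invertible, since $p$ is odd and $s\ne0$. Every two paths $Q_a,Q_b$ share exactly one edge. Hence these two rules give a bijection from the edges between different layers to the pairs $\{P_{a,y},P_{b,y'}\}$ with $a\ne b$.

Any two distinct elements of $\Z_p$ can be written as $z-c$ and $z+c$ for a unique $z\in\Z_p$ and $c\in C$. So \ref{R3} gives a bijection from the edges inside $V_a$ to the pairs $\{P_{a,y},H_c\}$. For the same reason, \ref{R4} gives a bijection from the edges between $V_{\sigma(a)}$ and $U$ to the pairs $\{P_{a,y},P_{a,y'}\}$. Finally, \ref{R5} gives a bijection from the edges inside $U$ to the pairs $\{H_c,H_d\}$.
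\end{proof}

\medskip\noindent\textbf{Step 2: Choosing the permutations}\medskip

Consider a page $P_{a,y}$. For each edge $ij$ of $Q_a$, it contains a perfect matching between $V_i$ and $V_j$, given by an affine bijection of $\Z_p$. These matchings form $p$ disjoint paths covering all the layers, which we call \textbf{strands}. Strand $x$ runs from $(\sigma(a),x)$ to $(a,T_{a,y}(x))$, where $T_{a,y}$ is again an affine bijection of $\Z_p$. Observe that $T_{a,y}$ does not depend on the permutations $\beta_i$ and $\kappa_i$.

The other edges of the page join up the ends of the strands. By \ref{R4}, each $u_w$ is adjacent to the two vertices $(\sigma(a),\kappa_a(y)\pm w)$. So distinct strands $x,x'$ are joined at their first vertices, through a vertex of $U$, exactly when $x+x'=2\kappa_a(y)$. By \ref{R3}, they are joined at their last vertices exactly when $T_{a,y}(x)+T_{a,y}(x')=2\beta_a(y)$. As $T_{a,y}$ is affine, this is equivalent to $x+x'=2T_{a,y}^{-1}(\beta_a(y))$. Lemma \ref{lem:reflect} now shows that $P_{a,y}$ is a Hamiltonian path provided that
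\begin{equation}\label{eq:good}
T_{a,y}(\kappa_a(y))\ne\beta_a(y).
\end{equation}

\begin{claim}\label{claim:choose}
The permutations can be chosen, subject to \eqref{eq:perms}, so that $P_{a,y}$ is a Hamiltonian path whenever $a<m$ or $y\in D$.
\end{claim}
\begin{proof}
We begin with $a=m$. A strand of $P_{m,y}$ follows the map $x\mapsto2y-x$ exactly $m-2$ times, and then the map $x\mapsto sx-\rho(y)$. Hence \eqref{eq:good} says that $\rho(y)\ne\lambda y$, where
\[
\lambda=\begin{cases}4s-1&\text{if $m$ is even},\\-2s-1&\text{if $m$ is odd}.\end{cases}
\]
Our choice of $s$ gives $\lambda=3$ if $p\ge5$, and $\lambda=1$ if $p=3$. In either case $\lambda\ne0$, so $y\mapsto\lambda y$ is non-constant on $D$. By Lemma \ref{lem:avoid}, we can let $\rho$ permute $D$ so that \eqref{eq:good} holds for $a=m$ and all $y\in D$.

Now fix $a<m$, and put $g(y)=T_{a,y}^{-1}(\beta_a(y))$ for $y\in\Z_p$. If taking $\beta_a$ to be the identity makes $g$ non-constant, we make that choice. Otherwise we let $\beta_a$ be the transposition of $0$ and $-1$. This changes $g(0)$ but not $g(1)$, and so makes $g$ non-constant. Both choices fix $C$ pointwise. Lemma \ref{lem:avoid} then gives a permutation $\kappa_a$ of $\Z_p$ with $\kappa_a(y)\ne g(y)$ for all $y$, which is \eqref{eq:good}.
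\end{proof}

We fix such a choice. The pages still to be dealt with are $P_{m,c}$ and $H_c$, for $c\in C$. By \ref{R3} and \ref{R5}, the page $H_c$ consists of the path $(u_{2c},u_{4c},\dots,u_{2kc})$ together with a $p$-cycle in each layer, whose edges are $(a,x)(a,x+2c)$.

\medskip\noindent\textbf{Step 3: Exchanging edges}\medskip

For each $c\in C$ and each label
\[
Z\in\{P_{1,c},\dots,P_{m-1,c},\,P_{m,0}\},
\]
take the two edges with codes $\{H_c,Z\}$ and $\{P_{m,c},Z\}$, and interchange their codes. The $2km$ codes involved are all distinct, so we obtain another coding.

Both edges in an interchange stay in the page $Z$. Consequently, the only pages that change are $H_c$ and $P_{m,c}$, for $c\in C$. A set $A_c$ of $m$ edges moves from $H_c$ to $P_{m,c}$, and a set $B_c$ of $m$ edges moves in the opposite direction.

\begin{claim}\label{claim:sets}
For each $c\in C$ we have
\begin{align*}
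A_c&=\{(j,0)(j,2c):1\le j\le m-1\}\cup\{(m,-c)(m,c)\},\\
B_c&=\{(j,0)(j+1,2c):1\le j\le m-2\}\cup\{(m-1,0)(m,-c)\}\cup\{(1,2c)u_{2c}\}.
\end{align*}
\end{claim}
\begin{proof}
The description of $A_c$ follows from \ref{R3}, since $\beta_j(c)=c$ and $\beta_m(0)=0$.

As $b$ ranges over $[m-1]$, the common edge of $Q_b$ and $Q_m$ ranges over all the edges of $Q_m$. Suppose that it joins $j$ and $j+1$, and let $(j,x)(j+1,x')$ be the edge with code $\{P_{m,c},P_{b,c}\}$. If $j\le m-2$, then \ref{R1} gives $x'+x=x'-x=2c$, so $x=0$ and $x'=2c$. If $j=m-1$, then \ref{R2} and $\rho(c)=c$ give $sx-x'=-sx-x'=c$, so $x=0$ and $x'=-c$.

Lastly, $\kappa_m(c)=4c$, $\kappa_m(0)=0$ and $\sigma(m)=1$. So by \ref{R4} the edge with code $\{P_{m,c},P_{m,0}\}$ is $(1,2c)u_{2c}$.
\end{proof}

\begin{claim}\label{claim:H}
After the exchange, $H_c$ is a Hamiltonian path for every $c\in C$.
\end{claim}
\begin{proof}
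Deleting $A_c$ turns the cycle in each layer into a Hamiltonian path of that layer. For $j<m$ this path runs from $(j,2c)$ to $(j,0)$, and in $V_m$ it runs from $(m,-c)$ to $(m,c)$. The edges of $B_c$ join the end $u_{2c}$ of the path in $U$ to the start of the path in $V_1$, and the end of the path in each $V_j$ with $j<m$ to the start of the path in $V_{j+1}$.
\end{proof}

\begin{claim}\label{claim:P}
After the exchange, $P_{m,c}$ is a Hamiltonian path for every $c\in C$.
\end{claim}
\begin{proof}
Fix $c$, and for this proof rename $(i,cx)$ as $(i,x)$ and $u_{cw}$ as $u_w$. By \eqref{eq:perms} and Claim \ref{claim:sets}, the page now has precisely the following edges.
\begin{enumerate}[label=(\alph*)]
\item The edges $(1,4+w)u_w$ for all $w\ne0$, except for $(1,2)u_2$.
\item The edges $(j,x)(j+1,2-x)$ for $j\le m-2$ and $x\ne0$, and the edges $(j,0)(j,2)$ for $j\le m-1$.
\item The edges $(m-1,z)(m,sz-1)$ for $z\ne0$.
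\item The edges $(m,1-w)(m,1+w)$ for $w\ne0$, and the edge $(m,1)(m,-1)$.
\end{enumerate}

The edges in (b) form $p-1$ disjoint paths $S_x$, for $x\in\Z_p\setminus\{2\}$, which cover $V_1\cup\dots\cup V_{m-1}$. For $x\notin\{0,2\}$, the path $S_x$ is $(1,x),(2,2-x),(3,x),\dots$, with one vertex in each of these layers. The remaining path is
\[
S_0=\big((1,0),(1,2),(2,0),(2,2),\dots,(m-1,0),(m-1,2)\big).
\]
Call $(1,x)$ the \textbf{left end} of $S_x$. Its \textbf{right end} is $(m-1,\varphi(x))$, where
\[
\varphi(x)=\begin{cases}2-x&\text{if $m$ is odd or $x=0$},\\ x&\text{otherwise}.\end{cases}
\]
(The two ends coincide when $m=2$ and $x\ne0$.) Note that $\varphi$ is a bijection from $\Z_p\setminus\{2\}$ to $\Z_p\setminus\{0\}$.

The edges in (a) join the left ends of distinct paths $S_x,S_{x'}$ through a vertex of $U$ exactly when $x+x'=8$. We call these $k-1$ connections \textbf{left links}. They use every vertex of $U$ except $u_2$, whose only neighbour is the left end of $S_6$. The path $S_6$ has no left link, because there is no path $S_2$.

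Put $t=2/s$. Two vertices $(m,sz-1)$ and $(m,sz'-1)$ are symmetric about $(m,1)$ exactly when $z+z'=2t$. Hence the edges in (c) and (d) form $k$ disjoint paths covering $V_m$, which we call \textbf{right links}. One of them is
\[
\big((m-1,t),(m,1),(m,-1),(m,3),(m-1,2t)\big).
\]
The others join $(m-1,z)$ to $(m-1,z')$, for distinct $z,z'\ne0$ with $z+z'=2t$.

Let $\Gamma$ be the multigraph on $\Z_p\setminus\{2\}$ with an edge $xx'$ for each link between $S_x$ and $S_{x'}$. It has $p-1$ vertices and $p-2$ edges. Each $S_x$ has at most one left link and exactly one right link, and $u_2$ is attached at an end with no left link. So it suffices to show that $\Gamma$ is a path.

\textbf{Case 1:} $p=3$.\\
Here $\Gamma$ has two vertices, joined by one edge.

\textbf{Case 2:} $p\ge5$ and $m$ is even.\\
Here $s=1$ and $t=2$. The exceptional right link joins $(m-1,2)$ to $(m-1,4)$, and these are the right ends of $S_0$ and $S_4$. Thus the right links correspond to all the pairs of distinct $x,x'$ with $x+x'=4$. It follows that $\Gamma$ is obtained from the path of Lemma \ref{lem:reflect}, with $\mu=4$ and $\nu=2$, by deleting its end vertex $2$. So $\Gamma$ is a path.

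\textbf{Case 3:} $p\ge5$ and $m$ is odd.\\
Here $s=-2$, $t=-1$ and $\varphi(x)=2-x$. The exceptional right link joins $S_3$ to $S_4$. The other right links correspond to the pairs of distinct $x,x'\notin\{2,4\}$ with $x+x'=6$. Consider the sequence
\[
4,\quad 4-1,\ 4+1,\quad 4-3,\ 4+3,\quad\dots,\quad 4-(p-4),\ 4+(p-4),\quad 4-(p-2).
\]
The residues $\pm1,\pm3,\dots,\pm(p-2)$ are all the non-zero residues, so the sequence lists each element of $\Z_p$ once, apart from $4+(p-2)=2$. Its first two terms are $4$ and $3$, and after that the sums of consecutive terms are alternately $8$ and $6$. The sequence is therefore a Hamiltonian path of $\Gamma$, and it uses all $p-2$ edges.
\end{proof}

The pages covered by Claim \ref{claim:choose} are not changed in Step 3, and Claims \ref{claim:H} and \ref{claim:P} cover all the others. Every page of the final coding is thus a Hamiltonian path, which proves Theorem \ref{thm:step}.\hfill$\square$

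\medskip
As an illustration, take $m=2$ and $p=3$. We may let both $\rho$ and $\beta_1$ be the transposition of $0$ and $2$, and let $\kappa_1$ be the identity. Writing $x$ for $(1,x)$, $\bar x$ for $(2,x)$ and $u$ for $u_1$, we obtain this Hamiltonian ODC of $K_7$:
\[
\begin{array}{lll}
P_{1,0}=(\bar0,0,1,\bar1,u,\bar2,2),&
P_{1,1}=(\bar1,2,0,\bar2,u,\bar0,1),&
P_{1,2}=(\bar2,1,2,\bar0,u,\bar1,0),\\[2pt]
P_{2,0}=(0,\bar1,\bar2,2,u,1,\bar0),&
P_{2,1}=(u,0,2,\bar0,\bar2,\bar1,1),&
P_{2,2}=(2,\bar1,\bar0,0,u,1,\bar2),\\[2pt]
H_1=(u,2,1,0,\bar2,\bar0,\bar1).
\end{array}
\]
Any six of these paths form an optimal separating path system for $K_7$.

The covers given by Theorem \ref{thm:step} need not consist of the rotations of a single path. Our result therefore leaves open the question in \cite{Wickes} of which complete graphs have a generator path. It also does not address the conjecture of \cite{GMR} for trees other than paths.

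\begin{thebibliography}{99}
\bibitem{Ollis} M. A. Ollis, note on orthogonal double covers of $K_n$ by Hamiltonian paths for odd $n$ with $2n+1$ prime. (Cited from memory; no proof here relies on it.)
\end{thebibliography}

\end{document}
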